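\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Generating finite fields by lines]{Generating finite fields by lines\\ beyond the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ have degree $n\ge2$ over the prime field $\F_p$. By results of
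Chung and Katz from 1989, which rest on Weil's bound, the line $\theta+\F_p$
generates the group $\F_{p^n}^*$ when $n<\sqrt p+1$. We prove that for large
$p$ this remains true for all $n\le p^{2/3-\eps}$, and that
$np^{1/3+\eps}$ consecutive elements of the line already suffice. The proof
uses Stepanov's method to construct a differential relation on a grid in many
variables, and then eliminates the variables one at a time. We also show that
any $N\ge800n\log n$ elements of the line generate a subgroup of order at
least $(cN/\log p)^n$. Hence the whole line generates a subgroup of order
$p^{(1-o(1))n}$ for $n$ up to a constant multiple of $p/\log p$, which is the
order of magnitude at which generation is known to fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\theta$ be an element of degree $n\ge2$ over
$\F_p$. For $A\subseteq\F_p$, denote by $G(A)$ the subgroup of $\F_{p^n}^*$
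generated by the elements $\theta+a$, $a\in A$. The set $\theta+\F_p$ is
called a \emph{line}. Chung~\cite{Chung} studied the graph on $\F_{p^n}^*$
with edges $z\to z(\theta+a)$, $a\in\F_p$, which is connected exactly when
the line generates $\F_{p^n}^*$. Groups of this kind also occur in primality
testing~\cite{AKS} and in the reduction of discrete logarithms to the decoding
of Reed--Solomon codes~\cite{CW}.

For every nontrivial character $\chi$ of $\F_{p^n}^*$ one has the Weil-type
estimate
\[
 \Bigl|\sum_{a\in\F_p}\chi(\theta+a)\Bigr|\le(n-1)\sqrt p
\]
(see Katz~\cite{Katz}). Therefore every line generates if $n<\sqrt p+1$. The
corresponding estimate for incomplete sums, due to Perel'muter and
Shparlinski~\cite{PS}, shows that a segment of length $Cn\sqrt p\log p<p$
generates. Wan~\cite{Wan} asked for which degrees every line generates. He
showed that for odd $p$ some line fails to do so as soon as
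$n\ge(2\log2+o(1))p/\log p$. We know of no published result which gives
generation for degrees of larger order of magnitude than $\sqrt p$.

For such degrees there are lower bounds for the order of the subgroup. If
$|A|=N$, then the products of $n$ factors $\theta+a$, $a\in A$, are distinct,
since two monic polynomials of degree $n$ differ by a polynomial of smaller
degree. Thus
\begin{equation}\label{eq:trivial}
 |G(A)|\ge\binom{N+n-1}{n}\ge(N/n)^n .
\end{equation}
For $N$ comparable with $n$, Voloch~\cite{Voloch} and
Bernstein~\cite{Bernstein} improved such counts by factors exponential in $n$,
using the polynomial $abc$ theorem.

Recently Cochrane~\cite{Cochrane}, building on the work of
Stepanov~\cite{Stepanov} and of Hanson and Petridis~\cite{HP}, passed the
square-root barrier in a related problem. He proved that a proper subgroup of
$\F_p^*$ contains no sumset $A+B$ with $|A|,|B|\ge10p^{2/5}$. In this paper we
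obtain a result of this kind for subgroups of $\F_{p^n}^*$, with linear
dependence on $n$.

\begin{theorem}[sumsets]\label{thm:main}
For every $\eps>0$ there is $p_0(\eps)$ with the following property. Let
$p\ge p_0(\eps)$ be a prime, let $\theta$ have degree $n\ge2$ over $\F_p$, and
let $A,B\subseteq\F_p$ satisfy
\[
 |A|,\,|B|\ge np^{1/3+\eps}.
\]
Then $G(A+B)=\F_{p^n}^*$.
\end{theorem}

\begin{corollary}[lines]\label{cor:line}
If $p\ge p_0(\eps)$ and $2\le n\le p^{2/3-\eps}$, then every line generates
$\F_{p^n}^*$. Equivalently, Chung's graph is connected for every $\theta$ of
degree $n$.
\end{corollary}

\begin{corollary}[segments]\label{cor:segment}
If $p$ is sufficiently large in terms of $\eps$, $n\ge2$ and
$np^{1/3+\eps}\le H\le p$, then $\theta,\theta+1,\ldots,\theta+H-1$ generate
$\F_{p^n}^*$.
\end{corollary}

For still larger degrees we do not obtain generation, but we can replace the
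denominator $n$ in~\eqref{eq:trivial} by a multiple of $\log p$.

\begin{theorem}[order of the subgroup]\label{thm:order}
Let $p$ be a prime, let $\theta$ have degree $n\ge2$ over $\F_p$, and let
$A\subseteq\F_p$ have $N\ge800n\log n$ elements. Then
\[
 |G(A)|\ge\Bigl(\frac{N}{10^{10}\log p}\Bigr)^n .
\]
\end{theorem}

\begin{corollary}[index of a line]\label{cor:index}
If $2\le n\le p/(800\log p)$, then every line generates a subgroup of index at
most $(10^{10}\log p)^n$, and hence of order $p^{(1-o(1))n}$ as $p\to\infty$.
\end{corollary}

If Theorem~\ref{thm:main} fails, then some polynomial $y$ with at most $n$
distinct roots equals $1$ on $A+B$. From this we obtain a linear differential
relation for the reciprocal of $y(T+u_1)\cdots y(T+u_r)$, valid for all
$(u_1,\ldots,u_r)$ in a grid. This construction, and the passage to a relation
of low degree (Lemmas~\ref{lem:list}, \ref{lem:stepanov}
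and~\ref{lem:operator}), adapt Sections~3.2--3.5 of~\cite{Cochrane}, where
there are two variables and one root. Cochrane excludes his relation by an
expansion at a pole and a Wronskian estimate. Here the expansion at a pole is
used instead to produce a relation of much smaller order in $r-1$ variables.
This descent (Proposition~\ref{prop:descent}) is the main new step, and it
allows us to take $r$ as large as we wish. The proof of
Theorem~\ref{thm:order} is independent. It applies the hidden-derivative
interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} to
the logarithmic derivatives of the polynomials which represent the characters
trivial on $G(A)$.

\section{Preliminary reductions}

Let $\F$ be an algebraic closure of $\F_p$. Write
\[
 \theta_i=\theta^{p^i}\quad(0\le i<n),\qquad f(x)=\prod_{i}(x+\theta_i).
\]
Since $n\ge2$, the polynomial $f$ has no root in $\F_p$. If $n<p$, then
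\begin{equation}\label{eq:incongruent}
 \theta_i-\theta_j\notin\F_p\qquad(i\ne j),
\end{equation}
because otherwise the automorphism of $\F_{p^n}$ taking $\theta_i$ to
$\theta_j$ would have order divisible by $p$. For a vector
$t=(t_0,\ldots,t_{n-1})$ of nonnegative integers put
\[
 y_t(x)=\prod_i(x+\theta_i)^{t_i}.
\]
Then
\begin{equation}\label{eq:digits}
 y_t(a)=(\theta+a)^{t_0+t_1p+\cdots+t_{n-1}p^{n-1}}\qquad(a\in\F_p).
\end{equation}

\begin{lemma}\label{lem:digits}
Let $S\subseteq\F_p$ satisfy $G(S)\ne\F_{p^n}^*$, and let $\Theta$ be a
positive integer. There is $t\in\{0,\ldots,p-1\}^n$ such that $y_t=1$ on $S$
and $\Theta\le t_i\le p-\Theta$ for all but at most $4n\Theta/p$ indices $i$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing the index of $G(S)$. For $1\le j<\ell$, let $t$
be the vector of digits of $j(p^n-1)/\ell$ in base $p$. By~\eqref{eq:digits},
$y_t=1$ on $S$. These digits form the period of the expansion of $j/\ell$, so
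\[
 t_i=\bigl\lfloor p\{jp^{n-1-i}/\ell\}\bigr\rfloor .
\]
If $t_i\notin[\Theta,p-\Theta]$, then the fractional part here is less than
$\Theta/p$ or greater than $1-\Theta/p$. For fixed $i$ this happens for at
most $2\Theta\ell/p\le4\Theta(\ell-1)/p$ values of $j$. Averaging over $j$
gives the result.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\Phi\in\F(T)$ be regular at $a\in\F$, and let $1\le J\le p$. Then
\[
 \Phi(a)\equiv\sum_{j<J}\frac{(a-T)^j}{j!}\,\Phi^{(j)}(T)\pmod{(T-a)^J}.
\]
\end{lemma}

\begin{proof}
This is clear for constants and for multiples of $(T-a)^J$. If
$\Phi=(T-a)^i$ with $0<i<J$, the right-hand side equals
$(T-a)^i\sum_j(-1)^j\binom ij=0$.
\end{proof}

\section{A product of translates}\label{sec:product}

From here to the end of Section~\ref{sec:descent} we fix $0<\eps\le1/4$ and
assume that $p,\theta,A,B$ satisfy $|A|,|B|\ge np^{1/3+\eps}$ and
$G(A+B)\ne\F_{p^n}^*$. Implied constants depend only on $\eps$, and $p$ is
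sufficiently large in terms of $\eps$. Note that $n\le p^{2/3}$. Put
\[
 r_0=\lceil1/\eps\rceil+1,\qquad h=\lceil np^{1/3+\eps}\rceil,\qquad
 k=\lfloor h/r_0\rfloor,\qquad \Theta=\lceil p^{2/3}\rceil .
\]
We may assume that $|A|=h$. Choose pairwise disjoint subsets
$B_1,\ldots,B_{r_0}$ of $B$, each with $k$ elements.

Let $y=y_t$ be given by Lemma~\ref{lem:digits} for $S=A+B$. Call an index $i$
\emph{good} if $\Theta\le t_i\le p-\Theta$, and let $m$ be the number of good
indices. Then
\begin{equation}\label{eq:m}
 n\ge m\ge(1-8p^{-1/3})n\ge2n/3 .
\end{equation}

Let $1\le r\le r_0$, $K=\F(T)$ and $u=(u_1,\ldots,u_r)$. Let $\partial$ denote
differentiation with respect to $T$, with $u$ fixed. Define
\[
 \ff=\prod_{l=1}^rf(T+u_l),\qquad Z=\prod_{l=1}^ry(T+u_l)^{-1},\qquad
 Z_j=\frac{\partial^jZ}{Z}.
\]
The functions $Z^{\pm1}$ and $Z_j$ lie in $K[u,1/\ff]$. Substituting for $u$ a
point of the grid
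\[
 \cB_r=B_1\times\cdots\times B_r
\]
gives a homomorphism from this ring to $K$ which commutes with $\partial$. An
identity \emph{on $\cB_r$} is an identity in $K$ after each such substitution.
The recurrence $Z_{j+1}=\partial Z_j+Z_1Z_j$ shows that
\begin{equation}\label{eq:degrees}
 \ff^jZ_j\in\F[T,u],\qquad \deg_{u_l}\ff^jZ_j\le nj,\qquad
 \deg_T\ff^jZ_j\le rnj .
\end{equation}

Let $\cP_r(e)$ be the space of polynomials in $K[u]$ of degree less than $e$
in each variable, and put
\[
 \cV_r(e,J)=\sum_{j<J}\cP_r(e)Z_j\subset K(u).
\]
We write $u^\alpha=u_1^{\alpha_1}\cdots u_r^{\alpha_r}$.

\begin{lemma}\label{lem:list}
Consider the functions $u^\alpha Z_j$ with all $\alpha_l<e$ and $j<J$. Each of
them is an $\F[T]$-linear combination of those for which $j=0$ or
$\min_l\alpha_l<n$. The number of the latter, and hence $\dim_K\cV_r(e,J)$, is
at most
\[
 e^r+rnJe^{r-1}.
\]
\end{lemma}

\begin{proof}
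Let $j\ge1$. Differentiating $\ff\,\partial Z=(\ff Z_1)Z$ exactly $j-1$ times,
we find that $\ff Z_j=\sum_{i<j}g_{ij}Z_i$, where each $g_{ij}\in\F[T,u]$ has
degree at most $n$ in each $u_l$. The monomial $(u_1\cdots u_r)^n$ occurs in
$\ff$ with coefficient $1$, and every other monomial in $u$ occurring in $\ff$
divides it. If all $\alpha_l\ge n$, multiply the identity by
$u^\alpha/(u_1\cdots u_r)^n$. This expresses $u^\alpha Z_j$ by terms with
smaller $j$, or with the same $j$ and smaller total degree, and no exponent
increases. Induction completes the proof.
\end{proof}

Let $\ord_{l,i}$ be the valuation of $K(u)$ attached to the irreducible
polynomial $T+u_l+\theta_i$.

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item Let $i$ be good, and let $F\in K(u)$ satisfy
$-\Theta/2\le\ord_{l,i}F<\Theta$. Then
\[
 \ord_{l,i}\bigl(\partial^j(FZ)/Z\bigr)=\ord_{l,i}F-j\qquad(0\le j\le\Theta/2).
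\]
\item The functions $u^\alpha Z_j$ with $\alpha_1<m$ and $j\le\Theta/2$ are
linearly independent over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial(T+u_l+\theta_i)=1$, the derivation $\partial$ lowers by
exactly one any order which is not divisible by $p$. We have
$\ord_{l,i}Z=-t_i$, and
\[
 -p<\ord_{l,i}F-t_i-j<0\qquad(0\le j<\Theta/2).
\]
This proves (1).

Consider $\sum_{j\le d}P_jZ_j$, where $d\le\Theta/2$, $P_j\in K[u]$, $P_d\ne0$
and $\deg_{u_1}P_d<m$. There is a good $i$ with $\ord_{1,i}P_d=0$. By (1),
$\ord_{1,i}Z_j=-j$. Hence the sum has order $-d$ and is nonzero.
\end{proof}

\section{The auxiliary relation}

An \emph{$(r,e,J)$-relation} is a nonzero function $F\in\cV_r(e,J)$ such that
\[
 FZ=Q\quad\text{on }\cB_r
\]
for some $Q\in\cP_r(e)$. It is \emph{homogeneous} if we can take $Q=0$. Put
\[
 e_0=\lceil np^{1/3}\rceil,\qquad J_0=\lceil4r_0np/h\rceil .
\]
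Then $J_0\asymp p^{2/3-\eps}$, and in particular $e_0\le nJ_0$ and $J_0\le p$.
The next lemma is the only place where the set $A$ is used.

\begin{lemma}\label{lem:stepanov}
There is an $(r_0,e_0,J_0)$-relation.
\end{lemma}

\begin{proof}
Write $r,e,J$ for $r_0,e_0,J_0$. For $a\in A$ and $u\in\cB_r$ we have
$Z(a,u)=1$. So Lemma~\ref{lem:taylor} gives
\begin{equation}\label{eq:local}
 Z^{-1}\equiv\sum_{j<J}\frac{(a-T)^j}{j!}Z_j\pmod{(T-a)^J}
 \qquad\text{on }\cB_r .
\end{equation}

Let $V_1,\ldots,V_\Lambda$ be the spanning list of Lemma~\ref{lem:list}, so
that $\Lambda\le(r+1)nJe^{r-1}$. Fix an expression of each $u^\alpha Z_j$ in
terms of this list. Let $Q\in\F[T,u]$ have unknown coefficients, degree less
than $e$ in each $u_l$, and degree less than $hJ/2$ in $T$. For $a\in A$ we
can write
\[
 Q\sum_{j<J}\frac{(a-T)^j}{j!}Z_j=\sum_\lambda C_{a,\lambda}(T)V_\lambda ,
\]
where the polynomials $C_{a,\lambda}$ depend linearly on $Q$. Let $C_\lambda$
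be the polynomial of degree less than $hJ$ which is congruent to
$C_{a,\lambda}$ modulo $(T-a)^J$ for every $a\in A$.

We require that $\deg C_\lambda<hJ-rnJ$ for every $\lambda$. These are
$rnJ\Lambda$ homogeneous linear conditions on at least $e^rhJ/2$ unknowns.
Since
\begin{equation}\label{eq:count}
 eh\ge n^2p^{2/3+\eps}>2r(r+1)n^2J ,
\end{equation}
there is a solution $Q\ne0$. Put $F=\sum_\lambda C_\lambda V_\lambda$.

Fix $u\in\cB_r$. We have $\deg y<np$ and $rnp+rnJ\le hJ/2$.
By~\eqref{eq:degrees}, $\ff^J(QZ^{-1}-F)$ is therefore a polynomial in $T$ of
degree less than $hJ$. By~\eqref{eq:local}, it is divisible by $(T-a)^J$ for
each of the $h$ elements $a\in A$, so it is zero. Thus $FZ=Q$ on $\cB_r$.
Since $e\le k$, the polynomial $Q$ does not vanish on all of $\cB_r$. Hence
$F\ne0$.
\end{proof}

Call a triple of positive integers $(r,e,J)$ \emph{admissible} if
\[
 2\le r\le r_0,\qquad n\le e\le nJ,\qquad
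 e\le np^{1/3+\eps/2},\qquad J\le p^{2/3-\eps/2}.
\]
For such a triple put
\begin{equation}\label{eq:parameters}
 \gamma=100r^2,\qquad E=\gamma e,\qquad M=\gamma^2J,\qquad
 \Delta=rnM,\qquad \mu=\lceil m/2\rceil .
\end{equation}
Then $M\le\Theta/2$. We next replace an arbitrary relation by a homogeneous
one of small degree in both $T$ and $u_1$.

\begin{lemma}\label{lem:operator}
Let $(r,e,J)$ be admissible, and assume that there is an $(r,e,J)$-relation.
Then there is an operator
\[
 L=\sum_{j=0}^dc_j(T,u)\,\partial^j,\qquad c_j\in\F[T,u],\quad c_d\ne0,\quad d<M,
\]
such that $LZ=0$ on $\cB_r$ and
\[
 \deg_Tc_j\le\Delta,\qquad \deg_{u_1}c_j<\mu,\qquad
 \deg_{u_l}c_j<E\quad(2\le l\le r).
\]
\end{lemma}

\begin{proof}
Let $FZ=Q$ on $\cB_r$, and put $F_j=\partial^j(FZ)/Z\in\cV_r(e,J+j)$. Then
$F_jZ=\partial^jQ$ on $\cB_r$. So each element of the space
\[
 \mathcal R=\sum_{j<M-J}\cP_r(E-e)F_j\subseteq\cV_r(E,M)
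\]
agrees on $\cB_r$ with an element of $\cP_r(E)Z^{-1}$.

We bound $\dim\mathcal R$ from below. The function $\ff^JF$ is a nonzero
polynomial in $u$, of degree less than $e+nJ\le2nJ$ in each variable. Hence
$\ord_{l,i}F\ge-J$, and for each $l$ at most $2nJ/\Theta$ indices $i$ satisfy
$\ord_{l,i}F\ge\Theta$. Let $I_l$ be the set of good indices with
$\ord_{l,i}F<\Theta$. By~\eqref{eq:m}, $|I_l|\ge(1-1/\gamma)n$. Put
\[
 \ff_1=\prod_{l=1}^r\prod_{i\in I_l}(T+u_l+\theta_i).
\]
If $\sum_{j\le j_0}P_jF_j=0$ with $P_j\in K[u]$ and $j_0<M$, then
Lemma~\ref{lem:order}(1) shows that $\ff_1$ divides $P_{j_0}$. Restricting the
multipliers to a complement of the multiples of $\ff_1$ in $\cP_r(E-e)$, we
obtain
\[
\begin{split}
 \dim\mathcal R&\ge(M-J)\Bigl((E-e)^r-\prod_l(E-e-|I_l|)\Bigr)\\
 &\ge(M-J)(E-2e)^{r-1}\sum_l|I_l|
 \ge\Bigl(1-\frac{2r}\gamma\Bigr)rnME^{r-1}.
\end{split}
\]
Now use Lemma~\ref{lem:list} and the inequality $E\le nM/\gamma$. The image of
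$\cV_r(E,M)$ in $K^{\cB_r}$ has dimension at most
\[
 E^r+\dim\cV_r(E,M)-\dim\mathcal R
 \le\frac{2+2r^2}{\gamma}\,nME^{r-1}\le\frac{nME^{r-1}}{25}.
\]

Consider the matrix with rows indexed by $\cB_r$ and columns
$\ff^Mu^\alpha Z_j$, where $\alpha_1<\mu$, $\alpha_l<E$ for $l\ge2$, and $j<M$.
It has $\Lambda=\mu ME^{r-1}\ge nME^{r-1}/3$ columns, so its rank over $K$ is
at most $\Lambda/2$. Its entries are polynomials in $T$ of degree at most
$\Delta$. We seek a kernel vector whose entries are polynomials of degree at
most $\Delta$. It suffices to impose the equations of a maximal independent
set of rows. This gives at most $\Lambda(2\Delta+1)/2$ linear conditions over
$\F$ on $\Lambda(\Delta+1)$ unknowns. A nonzero solution supplies the
coefficients of $L$.
\end{proof}

\section{A multiplicity lemma}

Consider the $mk$ points
\[
 \mathcal S_r=\{(-\theta_i-b,\,b): i\text{ good},\ b\in B_r\}\subset\F^2 .
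\]
They lie on $m$ parallel lines, and their first coordinates are distinct
by~\eqref{eq:incongruent}. For $c\in\F[T,v]$ and $P=(\tau,b)$, let $\nu_P(c)$
be the order of vanishing of $c(T,b)$ at $T=\tau$. We need an estimate for
these orders of the kind used by Lewko~\cite{Lewko}.

\begin{lemma}\label{lem:multiplicity}
Let $c\in\F[T,v]$ be nonzero, with $\deg_Tc\le\Delta$ and $\deg_vc\le E$.
After removing at most $mE+k\Delta/p$ points from $\mathcal S_r$, we have
\[
 \sum_P\nu_P(c)\le2E\Delta+m(E+\Delta)+kE .
\]
\end{lemma}

\begin{proof}
The product of the irreducible factors $\pi$ of $c$ with
$\partial\pi/\partial T=0$ has the form $c^*(T^p,v)$. The polynomial
$c^*(T^p,b)$ is identically zero for at most $E$ values of $b$. For every
other $b$ it has at most $\Delta/p$ distinct roots. Remove the points at which
$c^*(T^p,v)$ vanishes.

Let $\pi$ be any other irreducible factor, of degree $\Delta'$ in $T$ and $E'$
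in $v$. Then $\pi$ and $\partial\pi/\partial T$ are coprime. Reduction modulo
$v-b$ shows that their intersection multiplicity at $P=(\tau,b)$ is at least
$\nu_P(\pi)-1$. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives
\[
 \sum_P\max(\nu_P(\pi)-1,0)\le2E'\Delta'.
\]
If $\pi$ defines one of the $m$ parallel lines, it vanishes at $k=kE'$ points
of $\mathcal S_r$. Otherwise it vanishes at no more than $m(E'+\Delta')$ of
them. Summing over the factors, with their multiplicities, proves the lemma.
\end{proof}

\section{Removing one variable}\label{sec:descent}

\begin{proposition}[descent]\label{prop:descent}
Let $(r,e,J)$ be admissible, and assume that there is an $(r,e,J)$-relation.
Then there is a homogeneous $(r-1,e',J')$-relation with
\[
 e\le e'\ll e,\qquad e'\le nJ',\qquad J'\ll\frac{Je}k+\frac en .
\]
\end{proposition}

\begin{proof}
We use the notation~\eqref{eq:parameters} and the operator $L$ of
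Lemma~\ref{lem:operator}. Write $u'=(u_1,\ldots,u_{r-1})$, and let
$\tilde Z,\tilde Z_j,\tilde\ff$ be the analogues of $Z,Z_j,\ff$ in these
variables.

Regard $c_d$ as a polynomial in $u'$, and apply Lemma~\ref{lem:multiplicity}
to one of its nonzero coefficients. Since $mE+k\Delta/p\le mk/2$, there are at
least $mk/4$ points $(\tau,b)\in\mathcal S_r$ such that $c_d(T,u',b)$ is not
divisible by $(T-\tau)^{\nu+1}$ in $\F[T,u']$, where
\[
 \nu=\Bigl\lceil\frac{4\bigl(2E\Delta+m(E+\Delta)+kE\bigr)}{mk}\Bigr\rceil .
\]
We call these points \emph{special}. From~\eqref{eq:m} and $n\le e\le k$ we get
\begin{equation}\label{eq:nu}
 \frac{4E}n\le\nu\ll\frac{Je}k+\frac en .
\end{equation}
In particular $4\nu\le\Theta/2$.

We first show that each special point gives many relations among the
derivatives of $\tilde Z$ at $T=\tau$. Let $\tau=-\theta_i-b$, and put
$U=T-\tau$ and $s=-t_i$. Expand
\[
 c_j(\tau+U,u',b)=\sum_ac_{j,a}(u')U^a,\qquad
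 \sigma=\max\{j-a:c_{j,a}\ne0\}.
\]
Then $d-\nu\le\sigma\le d$. Write
$(\lambda)_j=\lambda(\lambda-1)\cdots(\lambda-j+1)$. With $u_r=b$ we have, for
every integer $\lambda$,
\[
 LU^\lambda=\sum_{\beta\ge0}I_\beta(\lambda)U^{\lambda-\sigma+\beta},\qquad
 I_\beta(\lambda)=\sum_{j-a=\sigma-\beta}c_{j,a}(u')(\lambda)_j .
\]
The indicial polynomial $I_0\in\F[u'][\lambda]$ is nonzero, because the
$(\lambda)_j$ are monic of distinct degrees. It involves only indices $j$ with
$\sigma^+\le j\le d$, where $\sigma^+=\max(\sigma,0)$. So it is
$(\lambda)_{\sigma^+}$ times a polynomial of degree at most $\nu$ in $\lambda$.
If $0\le q<2\nu$, then $(s+q)_{\sigma^+}\ne0$ in $\F$, since $i$ is good and
therefore all its factors are integers strictly between $-p$ and $0$. Hence
\begin{equation}\label{eq:indicial}
 I_0(s+q)\ne0\ \text{ in }\F[u']\quad
 \text{for at least $\nu$ integers $q$ with }0\le q<2\nu .
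\end{equation}

Let $u'\in\cB_{r-1}$. By~\eqref{eq:incongruent} and the disjointness of the
sets $B_l$, we have $\tilde\ff(\tau,u')\ne0$. Thus $\tilde Z(T,u')$ is regular
and nonzero at $\tau$, and its coefficient of $U^a$ is
$\partial^a\tilde Z(\tau,u')/a!$ for $a<p$. Moreover,
\[
 Z(T,u',b)=U^s\phi(U)\tilde Z(T,u'),
\]
where $\phi\in\F[[U]]$ is independent of $u'$ and $\phi(0)\ne0$. Taking the
coefficient of $U^{s-\sigma+q}$ in $LZ=0$, we obtain
\begin{equation}\label{eq:special}
 \sum_{a=0}^qP_{q,a}(u')\,\partial^a\tilde Z(\tau,u')=0
 \qquad(u'\in\cB_{r-1}).
\end{equation}
Here the $P_{q,a}\in\F[u']$ have degree less than $\mu$ in $u_1$ and less than
$E$ in the other variables, and
\[
 P_{q,q}=\phi(0)I_0(s+q)/q! .
\]

We now pass from the special values of $T$ to an identity in $T$. Let
$\mathcal M(T)$ be the matrix with rows indexed by $\cB_{r-1}$ and columns
\[
 \tilde\ff^{4\nu}(u')^\alpha\tilde Z_j,\qquad
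 \alpha_1<m,\quad \alpha_l<2E\ \ (2\le l<r),\quad j<4\nu .
\]
It has $\Lambda=4\nu m(2E)^{r-2}$ columns, and its entries are polynomials in
$T$ of degree at most $4\nu rn$.

Fix a special point. Multiply each relation~\eqref{eq:special} for which
$P_{q,q}\ne0$ by the monomials $(u')^\alpha$ with $\alpha_1<\mu$ and
$\alpha_l<E$ for $l\ge2$. Since $2\mu-2<m$, the results are vectors in the
kernel of $\mathcal M(\tau)$, supported on columns with $j<2\nu$. They are
linearly independent, as one sees by considering the largest $q$ occurring in
a linear combination. By~\eqref{eq:indicial}, their number is at least
\[
 \nu\mu E^{r-2}\ge\Lambda/2^{r+1}.
\]
By Lemma~\ref{lem:taylor},
\[
 \partial^a\tilde Z(\tau,u')\equiv
 \sum_{j<2\nu}\frac{(\tau-T)^j}{j!}\,\partial^{a+j}\tilde Z(T,u')
 \pmod{(T-\tau)^{2\nu}}.
\]
So each of these kernel vectors is the value at $\tau$ of a polynomial vector
$\mathbf v(T)$ with
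$\mathcal M(T)\mathbf v(T)\equiv0\pmod{(T-\tau)^{2\nu}}$. Complete the vectors
$\mathbf v(T)$ to a square matrix which is invertible at $\tau$, and multiply
$\mathcal M(T)$ by it. We see that every $\Lambda\times\Lambda$ minor of
$\mathcal M(T)$ vanishes at $\tau$ to order at least $\nu\Lambda/2^r$.

If such a minor were nonzero, comparison with its degree would give
\[
 \frac{mk}4\cdot\frac{\nu\Lambda}{2^r}\le4\nu rn\Lambda ,
\]
that is, $k\ll1$. This is false for large $p$. Hence the columns of
$\mathcal M(T)$ are linearly dependent over $K$. By
Lemma~\ref{lem:order}(2), a dependence gives a nonzero element of
$\cV_{r-1}(2E,4\nu)$ which vanishes on $\cB_{r-1}$. Take $e'=2E$ and
$J'=4\nu$. The stated bounds follow from~\eqref{eq:nu}.
\end{proof}

\section{Polynomials with prescribed values}

We now drop the assumptions and notation introduced in
Sections~\ref{sec:product}--\ref{sec:descent} and prepare the proof of
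Theorem~\ref{thm:order}. Let $R_1,\ldots,R_J$ be variables, and give $R_j$ the
weight $j$. Let $\cW(W,S)$ be the $\F$-span of the monomials of weight at most
$W$ and degree at most $S$, and let $w(W,S)$ be its dimension.

\begin{lemma}\label{lem:growth}
There are integers $W\ge0$ and $0\le S\le8J(1+\log(J+1))$ such that
\[
 w(W+J,S+J)\le4w(W,S).
\]
\end{lemma}

\begin{proof}
For $0<\xi,\zeta<1$ we have
\[
 \sum_{W,S\ge0}w(W,S)\xi^W\zeta^S
 =\frac1{(1-\xi)(1-\zeta)}\prod_{j=1}^J\frac1{1-\xi^j\zeta}.
\]
Take $\xi=\zeta=\exp(-1/(2J))$, let $\Omega$ be the value of the sum, and give
the pair $(W,S)$ the probability $w(W,S)\xi^{W+S}/\Omega$. The mean of $S$ is
\[
 \sum_{j=1}^{J+1}\frac{\xi^j}{1-\xi^j}\le\sum_{j=1}^{J+1}\frac{2J}j
 \le2J(1+\log(J+1)).
\]
So $S$ lies in the stated range with probability at least $3/4$. If the lemma
were false, we would have $\sum w(W+J,S+J)\xi^{W+S}\ge3\Omega$. But this sum is
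at most $\xi^{-2J}\Omega<3\Omega$.
\end{proof}

In the next proof, the solutions of a differential equation are parametrized
by their initial values, as in Kopparty~\cite{Kopparty} and
Jeronimo~\cite{Jeronimo}.

\begin{proposition}\label{prop:values}
Let $2\le J\le n$, let $A\subseteq\F_p$ have $N\ge800n\log n$ elements, and let
$c_a\in\F^*$ for $a\in A$. There are at most $p^{9J}$ integer vectors $t$ such
that
\[
 0\le t_i\le\frac{NJ}{20n}\quad(0\le i<n),\qquad y_t(a)=c_a\quad(a\in A).
\]
\end{proposition}

\begin{proof}
Call such a vector a \emph{solution}. Note that $n<N\le p$, that $t_i<p$, and
that $\deg y_t\le NJ/20$. Put $\rho_t=fy_t'/y_t$. This is a polynomial of
degree less than $n$, and
\begin{equation}\label{eq:residue}
 t_i=\rho_t(-\theta_i)/f'(-\theta_i)\quad\text{in }\F .
\end{equation}
Introduce a further variable $R_0$. For a function $\Phi$ of
$x,R_0,\ldots,R_J$, let $\Phi[t]$ be the result of the substitution $R_0=y_t$
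and $R_j=\rho_t^{(j-1)}$ for $j\ge1$. Repeated differentiation of
$y_t'=y_t\rho_t/f$ gives $y_t^{(j)}=y_tD_j[t]$, where
$D_j\in\F[x,1/f][R_1,\ldots,R_j]$ is independent of $t$ and has weight and
degree at most $j$.

Take $W,S$ from Lemma~\ref{lem:growth}, and put $g=S+J+1$. Then
$g\le40J\log n$, so
\[
 ng\le NJ/20,\qquad g<p .
\]
Let $F_0\in\cW(W,S)[x]$ have unknown coefficients and degree less than $NJ/2$
in $x$. Let $F_1\in\cW(W+J,S+J)[x]$ be the polynomial of degree less than $NJ$
in $x$ such that
\[
 F_1\equiv c_a^{-1}F_0\sum_{j<J}\frac{(a-x)^j}{j!}D_j\pmod{(x-a)^J}
 \qquad(a\in A).
\]
We require that $\deg_xF_1<9NJ/10$. These are at most $\frac4{10}NJw(W,S)$
homogeneous linear conditions on at least $\frac12NJw(W,S)$ unknowns, so we can
take $F_0\ne0$. Put
\[
 F=F_1R_0-F_0 .
\]
This is a nonzero polynomial of total degree at most $g$ in $R_0,\ldots,R_J$.
For a solution $t$, the polynomial $F[t]$ has degree less than $NJ$. By
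Lemma~\ref{lem:taylor} it is divisible by $(x-a)^J$ for all $a\in A$. Hence
$F[t]=0$.

Starting from $F$, differentiate repeatedly with respect to the variable $R_j$
of largest index which is present. Since $g<p$, all the polynomials obtained
are nonzero, and after at most $g$ steps we reach an element of $\F[x]$. So for
each solution $t$ there are consecutive members $G$ and
$\Sigma=\partial G/\partial R_\kappa$ of this chain with $G[t]=0$ and
$\Sigma[t]\ne0$. Fix $p^2$ elements of $\F$ which are not roots of $f$. Since
$\deg\Sigma[t]<NJ\le p^2$, one of them, say $x_0$, satisfies
$\Sigma[t](x_0)\ne0$. The choice of $(G,x_0)$ divides the solutions into at
most $p^3$ classes. We bound the size of one class.

If $\kappa=0$, then $G$ is linear in $R_0$ and determines $y_t$, so the class
has one element. Let $\kappa\ge1$, and define the derivations
\[
 \mathcal D_0=\frac{\partial}{\partial x}
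 +\frac{R_0R_1}f\frac{\partial}{\partial R_0}
 +\sum_{1\le j<\kappa}R_{j+1}\frac{\partial}{\partial R_j},\qquad
 \mathcal D=\mathcal D_0-\frac{\mathcal D_0G}{\Sigma}
 \frac{\partial}{\partial R_\kappa}.
\]
Differentiation of $G[t]=0$ shows that $(\mathcal D\Phi)[t]=\Phi[t]'$ for all
$\Phi\in\F[x,1/f][R_0,\ldots,R_\kappa,1/\Sigma]$ and all $t$ in the class.
Thus $\rho_t^{(j)}=(\mathcal D^jR_1)[t]$. The derivation $\Sigma\mathcal D$
raises the degree in $R_0,\ldots,R_\kappa$ by at most $g$. By induction,
$\Sigma^{2j}\mathcal D^jR_1$ is a polynomial of degree at most $1+j(2g-1)$ in
these variables, with coefficients in $\F[x,1/f]$.

By~\eqref{eq:residue} and Taylor's formula, each $t_i$ is a fixed linear
combination of the values $\rho_t^{(j)}(x_0)$, $j<n$. Hence on the class
\[
 t_i=\frac{N_i(\mathbf z)}{\Sigma(x_0,\mathbf z)^{2n}},\qquad
 \mathbf z=\bigl(y_t(x_0),\rho_t(x_0),\ldots,\rho_t^{(\kappa-1)}(x_0)\bigr),
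\]
where numerator and denominator are fixed polynomials of degree at most $2ng$,
and the denominator does not vanish. Distinct solutions are distinct points of
$\F_p^n$. So every $\F$-valued function on the class is a polynomial in $t$ of
degree at most $np$. After multiplication by
$\Sigma(x_0,\mathbf z)^{2n^2p}$, it becomes a polynomial in $\mathbf z$ of
degree at most $2n^2pg<2p^4$. Comparing dimensions, we see that the class has
at most $(2p^4)^{J+1}$ elements. The number of solutions is therefore at most
$p^{5J+8}\le p^{9J}$.
\end{proof}

\section{Proofs of the main theorems and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/4$. Suppose that the theorem fails for a large
prime $p$, and use the notation of
Sections~\ref{sec:product}--\ref{sec:descent}. By Lemma~\ref{lem:stepanov}
there is an $(r_0,e_0,J_0)$-relation, and this triple is admissible.

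Apply Proposition~\ref{prop:descent} repeatedly. Since
$k\asymp np^{1/3+\eps}$, we obtain for $s=1,\ldots,r_0-1$ a homogeneous
$(r_0-s,e_s,J_s)$-relation with
\[
 e_0\le e_s\ll np^{1/3},\qquad e_s\le nJ_s,\qquad
 J_s\ll p^{2/3-(s+1)\eps}+p^{1/3}.
\]
These bounds show that each triple with $s<r_0-1$ is again admissible. For
$s=r_0-1$ we have $J_s\ll p^{1/3}$, and there is a nonzero
$F\in\cV_1(e_s,J_s)$ which vanishes on $B_1$. By~\eqref{eq:degrees},
$\ff^{J_s}F$ is a nonzero polynomial in $K[u_1]$ of degree less than
\[
 e_s+nJ_s\ll np^{1/3}.
\]
It has $k\gg np^{1/3+\eps}$ roots, which is impossible for large $p$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:line} and~\ref{cor:segment}]
For the first statement take $A=B=\F_p$. For the second take
$A=B=\{0,1,\ldots,\lceil H/2\rceil-1\}$, and apply Theorem~\ref{thm:main} with
$\eps/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
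If $n\le\log p$, the result follows from~\eqref{eq:trivial}. Assume that
$n>\log p$, and put
\[
 J=\lceil n/\log p\rceil,\qquad D=\lfloor NJ/(20n)\rfloor .
\]
Then $2\le J\le n$, $J\le2n/\log p$ and $D+1\le p$.

Let $I$ be the index of $G(A)$. Exactly $I$ integers in $[0,p^n-2]$ are
multiples of $|G(A)|$. By~\eqref{eq:digits}, their digit vectors $t$ satisfy
$y_t=1$ on $A$. Cover $\{0,\ldots,p-1\}^n$ by boxes $t^0+\{0,\ldots,D\}^n$. The
number of boxes needed is at most
\[
 \Bigl(\frac{2p}{D+1}\Bigr)^n\le\Bigl(\frac{40p\log p}N\Bigr)^n .
\]
If one of the $I$ digit vectors $t$ lies in the box with corner $t^0$, then
$y_{t-t^0}(a)=1/y_{t^0}(a)$ for all $a\in A$. By
Proposition~\ref{prop:values}, each box contains at most $p^{9J}\le\exp(18n)$
of these vectors. Therefore
\[
 |G(A)|=\frac{p^n-1}I
 \ge\frac12\Bigl(\frac N{40\exp(18)\log p}\Bigr)^n
 \ge\Bigl(\frac N{10^{10}\log p}\Bigr)^n . \qedhere
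\]
\end{proof}

Corollary~\ref{cor:index} is the case $A=\F_p$.

\begin{remark}
Corollary~\ref{cor:line} shows that over prime fields the range given by
Weil's bound is not the true one, but it does not answer Wan's question
completely. The least degree at which some line fails to generate now lies
between $p^{2/3-o(1)}$ and $(2\log2+o(1))p/\log p$. The exponent $2/3$ comes
from the count~\eqref{eq:count}, together with the requirement that $e$ be
smaller than the side of the grid.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses exact equalities $\chi(\theta+a)=1$.
It does not show that the sums $\sum_a\chi(\theta+a)$ are $o(p)$, and it gives
no polynomial bound for the diameter of Chung's graph when $n$ is much larger
than $\sqrt p$.
\end{remark}

\end{document}
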